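\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\out}{out}

\title{Weighted Low Rank Approximation in Polynomial Time\\ with Quasi-Polynomial Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
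Weighted low rank approximation (WLRA) is NP-hard. For weight matrices of rank $r$, Woodruff and Yasuda match the best rank $k$ approximation in polynomial time, but their \emph{reweighted} solution can have full rank. We ask how small the rank of a nearly optimal solution found in polynomial time can be.

Given a non-negative rank $r$ factorization of the weights, we compute in deterministic polynomial time a $(1+\eps)$-approximation whose rank is quasi-polynomial in $r$, $k$, $1/\eps$ and the logarithm of the range of the weights. The previous bound was exponential in $r$. We assume nothing about the input matrix or the optimal solution. The result holds more generally for weights that are approximated by a few overlapping rectangles, including masks of exponentially large rank. Its main ingredient is a version of the Lov\'asz--Saks protocol from communication complexity that tolerates noise at many scales.

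We also show that the factor $1+\eps$ cannot be removed. Under the Exponential Time Hypothesis, matching the optimum in polynomial time requires rank $2^{r^{1-o(1)}}$, even for $k=1$. This separates reweighted solutions exponentially from low rank ones. Finally, for all weights of constant real rank, we obtain output rank polynomial in $k/\eps$, up to logarithmic factors.
\end{abstract}

\section{Introduction}

The singular value decomposition (SVD) finds the matrix of rank $k$ closest to a given $A\in\R^{n\times d}$ in the Frobenius norm. In many applications, the entries of $A$ should not all count equally. Some may be missing or noisy \cite{SJ03}, and when $A$ is a layer of a neural network, some affect the output more than others \cite{HHC22}. In \emph{weighted low rank approximation} (WLRA), we are also given a non-negative matrix $W\in\R^{n\times d}$, and we measure error using
\[
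 \ip{Y}{Z}_W=\sum_{i,j}W_{ij}^2Y_{ij}Z_{ij},\qquad \norm{Z}_W=\norm{W\circ Z}_F,
\]
where $\circ$ is the entrywise product. The problem is NP-hard already for $k=1$ \cite{GG11}. The standard relaxation is a \emph{bicriteria} guarantee, which lets the output have larger rank.

\begin{definition}[Bicriteria WLRA]
Let $\OPT=\inf_{\rank(L)\le k}\norm{A-L}_W$. A \emph{$(\kappa,K)$-solution} is a matrix $\tilde A$ with $\rank(\tilde A)\le K$ and $\norm{A-\tilde A}_W\le\kappa\cdot\OPT$.
\end{definition}

Throughout, $k\ge1$ and $0<\eps\le 1/2$, logarithms are to base two, and $\Delta$ is the ratio between the largest and smallest nonzero entries of $W$.

When $W$ has rank $r$, Razenshteyn, Song and Woodruff \cite{RSW16} give an approximation scheme with output rank $k$ and running time $n^{O(k^2r/\eps)}$. Musco, Musco and Woodruff \cite{MMW21} give polynomial time bicriteria algorithms with additive error for binary weights. They ask whether such algorithms can achieve relative error, and whether they exist for real weights.

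Woodruff and Yasuda \cite{WY24} obtain both properties by changing the form of the output. They divide a rank $rk$ approximation of $W\circ A$ entrywise by $W$. The result has error at most $\OPT$ and is described by $O((n+d)rk)$ numbers. However, it can have full rank. It therefore gives no low dimensional embedding of the rows, and fast matrix-vector products are known only for special $W$.

For a low rank output, the best bound we are aware of is exponential in $r$, even when a non-negative rank $r$ factorization of $W$ is given. One rounds the factors until $W$ has $(\log(2r\Delta)/\eps)^{O(r)}$ distinct rows, and computes one SVD for each group of rows. In this work, we reduce this dependence to quasi-polynomial, and we show that it must remain exponential if the optimum is to be matched exactly.

\subsection{Our results}

Our main algorithm needs only a rough description of $W$ by rectangles, which may overlap.

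\begin{definition}[Cover]
Let $m\ge2$ and $\lambda\ge1$. An \emph{$(m,\lambda)$-cover} of $W$ consists of $m$ \emph{terms}. Term $t$ has a rectangle $R_t\times C_t\subseteq[n]\times[d]$ and a \emph{level} $\omega_t>0$. We require that for all $(i,j)$,
\[
 \hat W_{ij}\le W_{ij}\le\lambda\hat W_{ij},\qquad\text{where}\quad \hat W_{ij}=\max\{\omega_t:(i,j)\in R_t\times C_t\}
\]
and the maximum of the empty set is $0$.
\end{definition}

\begin{theorem}\label{thm:main}
Given $A$, $W$ and an $(m,\lambda)$-cover of $W$, a deterministic polynomial time algorithm computes a $(1+\eps,K)$-solution with
\[
 K=\exp\Big(O\big(\log^2 m\,\log(mk)+\log m\,\log(\lambda/\eps)\big)\Big).
\]
\end{theorem}

The rank $K$ does not depend on $n$, on $d$, or on the levels. Weights may be zero, and the infimum defining $\OPT$ need not be attained. The exponent of the running time is an absolute constant. As in \cite{WY24}, we count arithmetic operations and treat the SVD as a polynomial time primitive.

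\begin{corollary}[Weights of low non-negative rank]\label{cor:nonneg}
Given a factorization $W=\sum_{a=1}^r p_aq_a^\top$ with non-negative vectors $p_a,q_a$, a deterministic polynomial time algorithm computes a $(1+\eps,K)$-solution with
\[
 K=\exp\Big(O\big(\log^3(rk\log(2\Delta)/\eps)\big)\Big).
\]
\end{corollary}
\begin{proof}
Scale $W$ so that its nonzero entries lie in $[1,\Delta]$. Discard zero summands and rescale the others so that $\norm{p_a}_\infty=\norm{q_a}_\infty\le\sqrt\Delta$. If $W_{ij}>0$, then some $a$ has $p_a(i)q_a(j)\ge W_{ij}/r\ge1/r$, and both factors lie in $[1/(r\sqrt\Delta),\sqrt\Delta]$. For each $a$ and all powers of two $x,y\in[1/(2r\sqrt\Delta),\sqrt\Delta]$, take the rectangle $\{i:p_a(i)\ge x\}\times\{j:q_a(j)\ge y\}$ with level $xy$. This is an $(O(r\log^2(2r\Delta)),4r)$-cover, and Theorem \ref{thm:main} applies.
\end{proof}

For example, if $\Delta\le\poly(n)$, the output has rank $n^{o(1)}$ whenever $rk/\eps\le\exp(o(\log^{1/3}n))$. The rounding argument gives nothing once $r\ge\log n$.

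\begin{algorithm}[ht]
\caption{Bicriteria weighted low rank approximation}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $X\subseteq\R^n$ be the span of the top $k$ left singular vectors of all the submatrices $A[R_t,C_t]$, padded with zeros.
\STATE Partition the entries into blocks on which weighted regression onto $X$ has small error, and let $A_0$ be the resulting blockwise fit (Lemma \ref{lem:coarse}).
\STATE Repeatedly find a rank one matrix correlated with the residual (Lemma \ref{lem:find}), add it to the solution, and refit the coefficients.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:main} outlines the method. An SVD solves the problem on any one rectangle, and the difficulty is to combine these solutions. Their overlaps create up to $2^m$ types of rows, and a nearly optimal matrix $L$ can be arbitrarily large where the weights are small.

Our key observation concerns the part of $L$ that $X$ does not explain. This part is small on both $R_s\times C_s$ and $R_t\times C_t$. Its large singular values must therefore be shared between $R_s\times C_t$ and $R_t\times C_s$, and one of the two gets at most half of them. Iterating gives a partition into quasi-polynomially many blocks on which $X$ nearly explains $L$ (Theorem \ref{thm:partition}). We use this partition once to obtain a coarse relative error solution, and again to show that greedy steps reduce the ratio to $1+\eps$.

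\subsubsection{Masks and matrix completion}

For a binary mask, an $(m,1)$-cover amounts to a cover of the observed entries by $m$ rectangles. The least value of $\log m$ is the nondeterministic communication complexity of the mask. Theorem \ref{thm:main} thus gives relative error in terms of nondeterministic complexity, where \cite{MMW21} gives additive error in terms of randomized complexity.

The difference can be large. Index rows and columns by subsets of $[m]$, and observe an entry when the two sets intersect. This mask has an $(m,1)$-cover, rank $2^m-1$, and randomized complexity $\Omega(m)$ \cite{KS92}. The bounds of \cite{MMW21} and \cite{WY24} are both $2^{\Omega(m)}$ here. For exact completion, our bound improves further.

\begin{corollary}\label{cor:completion}
Suppose that the observed entries of a partial matrix are the union of $m$ given rectangles, and that a completion of rank $k$ exists. Then a completion of rank $m^{O(\log(mk))}$ can be found in deterministic polynomial time.
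\end{corollary}

\subsubsection{An exponential separation from reweighted solutions}

The reweighted solution of \cite{WY24} has approximation ratio $1$. We show that a low rank output cannot have this guarantee, assuming the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{thm:lower}
Assume ETH and fix $\eta\in(0,1)$. No polynomial time algorithm computes a $(1+1/n,\,2^{r^{1-\eta}})$-solution for all rational $n\times n$ instances with $k=1$ in which $W$ is given as a positive combination of $r$ indicator matrices of rectangles. This holds even when the weights are positive integers bounded by $\poly(n)$.
\end{theorem}

The bound is nearly tight: such a $W$ has at most $2^r$ distinct rows, so a $(1,2^r)$-solution is easy to compute. It also has rank at most $r$ and an $(r,r)$-cover. For these instances, the number of parameters per row and column achievable in polynomial time is as follows.
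\begin{center}
\begin{tabular}{llll}
\hline
Output & Ratio & Parameters & Source\\ \hline
reweighted & $1$ & $O(r)$ & \cite{WY24}\\
low rank & $1$ & $2^{r^{1-o(1)}}$ needed, under ETH & Theorem \ref{thm:lower}\\
low rank & $1+1/\poly(r)$ & $2^{O(\log^3r)}$ & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{center}

\subsubsection{Weights of low real rank}

Low real rank is a weaker assumption than low non-negative rank, and we do not obtain a quasi-polynomial bound under it. A separate argument does handle constant $r$, the regime in which the solution of \cite{WY24} has nearly optimal size.

\begin{theorem}\label{thm:real}
If $\rank(W)\le r$, a randomized polynomial time algorithm computes with probability at least $2/3$ a $(1+\eps,K)$-solution with $K=(rk\log(2\Delta)/\eps)^{O(r)}\log^2(2d)$.
\end{theorem}

\subsection{Related work}

Ban, Woodruff and Zhang \cite{BWZ19} use the non-negative rank of $W$ as a parameter for regularized WLRA. They round the factors, and their running time is exponential in this parameter. Bhaskara, Ruwanpathirana and Wijewardena \cite{BRW21} analyze greedy pursuit for general weights and obtain additive error proportional to $\norm{A}_F^2$. Hardness of matrix completion with a larger output rank is studied in \cite{HMRW14,CH25}. Those results restrict the output to be bounded or positive semidefinite, and do not bound the rank of the mask.

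Several of our tools have classical origins. Lov\'asz and Saks \cite{LS93} bound the deterministic communication complexity of a Boolean matrix in terms of its rank and nondeterministic complexity, by halving the rank at each step. Protocols that discard a constant fraction of the remaining rectangles go back to \cite{AUY83,Yan91}. Theorem \ref{thm:partition} combines these ideas for a real matrix that is only approximately known, with a different accuracy on each rectangle. Our search for a protocol adapts the decision tree learner of Ehrenfeucht and Haussler \cite{EH89}, and the last step of Algorithm \ref{alg:main} is fully corrective greedy pursuit \cite{SGS11}. In the lower bound, the use of large weights to forbid entries follows \cite{GG11}. Theorem \ref{thm:real} combines the rank bound for entrywise products used in \cite{WY24} with the sampling methods of \cite{DRVW06,CLM15,CGK17}.

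\section{A partition theorem}\label{sec:partition}

Fix an $(m,\lambda)$-cover. A \emph{block} is a set of entries $R\times C$, and $Z[R,C]$ is the corresponding submatrix of $Z$. A term is \emph{live} in a block if its rectangle meets the block. Let $\omega(R,C)$ be the largest level of a live term, or $0$ if there is none. All weights in the block are at most $\lambda\,\omega(R,C)$.

A \emph{protocol} is a binary decision tree on pairs $(i,j)$ whose nodes ask one of the $2m$ queries ``$i\in R_t$?'' and ``$j\in C_t$?''. Its leaves partition the entries into blocks. Its \emph{yes-depth} is the largest number of positive answers on a path from the root to a leaf. A nonempty leaf is determined by the set of queries answered positively on its path. Hence a protocol of yes-depth $h$ has at most $(2m+1)^h$ nonempty leaves. Put
\[
 h_k=2\big(\lfloor\log_{8/7}(mk)\rfloor+1\big),\qquad N_k=(2m+1)^{h_k}=m^{O(\log(mk))}.
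\]

Let $X\subseteq\R^n$ be a subspace. Write $X|_R\subseteq\R^R$ for its restriction to the coordinates in $R$, and $\Pi_R$ for the orthogonal projection onto $(X|_R)^\perp$. For a matrix $L$, define
\[
 M(R,C)=\Pi_R\,L[R,C].
\]
The columns of $L[R,C]-M(R,C)$ lie in $X|_R$. Therefore, for $R'\subseteq R$ and $C'\subseteq C$,
\begin{equation}\label{eq:restrict}
 M(R',C')=\Pi_{R'}\,M(R,C)[R',C'].
\end{equation}
In particular, no singular value of $M(R,C)$ increases when the block shrinks.

\begin{theorem}\label{thm:partition}
Suppose that $\rank(L)\le k$ and $\norm{M(R_t,C_t)}_2\le\tau/\omega_t$ for every term $t$. Then there is a protocol of yes-depth at most $h_k$ in which every leaf $R\times C$ satisfies
\[
 \omega(R,C)\,\norm{M(R,C)}_2\le3(mk)^9\tau.
\]
\end{theorem}

Let $\rk_\eta(Z)$ be the number of singular values of $Z$ that exceed $\eta$. The proof rests on the following inequality.

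\begin{lemma}\label{lem:share}
Assume the hypotheses of Theorem \ref{thm:partition}. Fix a block $R\times C$, and for live terms $s,t$ put $M_{st}=M(R\cap R_s,C\cap C_t)$. For every $\eta\ge\tau/\min(\omega_s,\omega_t)$,
\[
 \rk_{3\eta}(M_{st})+\rk_{3\eta}(M_{ts})\le\rk_\eta(M(R,C)).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:restrict}, there are matrices $P_s,P_t,Q_s,Q_t$ of operator norm at most $1$ with
\[
 \begin{pmatrix}M_{ss}&M_{st}\\M_{ts}&M_{tt}\end{pmatrix}
 =\begin{pmatrix}P_s\\P_t\end{pmatrix}M(R,C)\begin{pmatrix}Q_s&Q_t\end{pmatrix}.
\]
The outer factors have norm at most $\sqrt2$, so this matrix has at most $\rk_\eta(M(R,C))$ singular values above $2\eta$. Its two diagonal blocks have norm at most $\eta$. Replacing them by zero thus changes each singular value by at most $\eta$. The nonzero singular values of the resulting matrix are those of $M_{st}$ together with those of $M_{ts}$.
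\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
For a block $R\times C$ and a threshold $\Theta\ge\tau$, give term $a$ the \emph{load} $w_a=\rk_{\Theta/\omega_a}(M(R,C))$ if it is live, and $w_a=0$ otherwise. Write $w(S)=\sum_{a\in S}w_a$, and let $P_\Theta(R,C)\le mk$ be the total load. No load increases when the block shrinks or the threshold grows.

Suppose that $P=P_\Theta(R,C)>0$. We describe one round, of yes-depth at most two, that splits the block into blocks with $P_{3\Theta}\le7P/8$.

Sort the live terms by decreasing level. Let $H$ be the shortest prefix with $w(H)\ge P/2$. Let $B$ consist of the last term of $H$ and all later terms. Then $w(B)\ge P/2$, and no level in $B$ exceeds a level in $H$. For $s,t\in H$, define
\[
 g(s,t)=\sum_{a\in B}\rk_{3\Theta/\omega_a}(M_{st}),\qquad \out(s)=\{t\in H:g(s,t)\le w(B)/2\}.
\]
Summing Lemma \ref{lem:share} over $\eta=\Theta/\omega_a$ for $a\in B$ gives $g(s,t)+g(t,s)\le w(B)$. So for all $s,t\in H$, including $s=t$, we have $t\in\out(s)$ or $s\in\out(t)$.

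Let $H^+=\{s\in H:w(\out(s))\ge w(H)/4\}$ and $H^-=H\setminus H^+$. Counting pairs inside $H^-$ gives
\[
 \frac{w(H^-)^2}2\le\sum_{s\in H^-}w_s\,w(\out(s))\le\frac{w(H^-)\,w(H)}4.
\]
Hence $w(H^+)\ge w(H)/2\ge P/4$.

The round asks ``$i\in R_s$?'' for $s\in H^+$ until an answer is positive. For that $s$, it then asks ``$j\in C_t$?'' for $t\in\out(s)$ until an answer is positive. There are three kinds of outcome.
\begin{itemize}
\item No row query succeeds. No term of $H^+$ remains live, and the load drops by at least $P/4$.
\item No column query succeeds. No term of $\out(s)$ remains live, and the load drops by at least $w(H)/4\ge P/8$.
\item Both succeed. The new block lies inside $(R\cap R_s)\times(C\cap C_t)$. At threshold $3\Theta$, the load of $B$ is at most $g(s,t)\le w(B)/2$, so the load drops by at least $P/4$.
\end{itemize}

Start from $[n]\times[d]$ with $\Theta=\tau$, and run $h_k/2$ rounds, leaving blocks of load zero unsplit. The final threshold is $3^{h_k/2}\tau\le3(mk)^9\tau$. Every leaf has total load less than $1$ at this threshold, so all its loads vanish. Applied to a live term of largest level, this is the claimed bound.
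\end{proof}

\begin{remark}
The number of leaves is nearly optimal. There are Boolean matrices $F$ whose ones are partitioned into $m$ rectangles, but whose zeros need $2^{\tilde\Omega(\log^2m)}$ rectangles to cover \cite{BBG21}. With $W=F$, $L=\mathbf 1\mathbf 1^\top-F$, $k=m+1$, $X=\{0\}$ and $\tau=0$, the conclusion forces $F$ to be constant on every leaf.
\end{remark}

\section{Approximation algorithms}

\subsection{A coarse solution}

The protocol of Theorem \ref{thm:partition} depends on the unknown matrix $L$. We can nevertheless test whether a block is fit well by $X$, and this suffices to find a partition that is just as good.

\begin{lemma}\label{lem:coarse}
In time $\poly(nd,N_k)$, we can compute a partition of the entries into at most $N_k$ blocks, and a matrix $A_0$ of rank at most $mk$ on each block, such that
\[
 \norm{A-A_0}_W\le\kappa_0\cdot\OPT,\qquad \kappa_0=7\lambda(mk)^{10}\sqrt{N_k}.
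\]
\end{lemma}
\begin{proof}
Let $X$ be as in Algorithm \ref{alg:main}, so that $\dim X\le mk$. Define the \emph{cost} of a block by
\[
 c(R,C)=\min\big\{\norm{W[R,C]\circ(A[R,C]-Z)}_F:\text{the columns of $Z$ lie in }X|_R\big\}.
\]
It is computed by least squares, and it does not increase when the block shrinks.

\emph{A good protocol exists.} Let $L$ be any matrix of rank at most $k$, and put $e=\norm{A-L}_W$. Then $\norm{(A-L)[R_t,C_t]}_F\le e/\omega_t$. By the optimality of the SVD, also $\norm{\Pi_{R_t}A[R_t,C_t]}_F\le e/\omega_t$. So Theorem \ref{thm:partition} applies with $\tau=2e$. On each leaf, the choice $Z=L[R,C]-M(R,C)$ shows that
\[
 c(R,C)\le e+\lambda\,\omega(R,C)\sqrt k\,\norm{M(R,C)}_2\le7\lambda(mk)^{10}e.
\]

\emph{Finding a partition.} The \emph{value} of a partition is the largest cost of its blocks. A query is \emph{proper} for a block if it splits the block into two nonempty parts. We define a procedure $\textsc{Split}(R,C,h)$ that returns a partition of $R\times C$. If $h=0$, it returns the block itself. Otherwise it starts with $R\times C$ as the current block and repeats these steps.
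\begin{enumerate}
\item For every proper query, call $\textsc{Split}$ on the yes-part with parameter $h-1$.
\item If no call returns a value smaller than the cost of the current block, add the current block to the output and stop.
\item Otherwise, add a returned partition of least value to the output, and replace the current block by the no-part of the corresponding query.
\end{enumerate}
A query used in step 3 is never proper again, so this step runs at most $2m$ times. By induction, the output has at most $(2m+1)^h$ blocks, and the procedure solves $(2m+1)^{O(h)}$ least squares problems.

We claim that if a block has a protocol of yes-depth at most $h$ whose leaves cost at most $\beta$, then the output has value at most $\beta$. This is clear for $h=0$, where the protocol is a single leaf. Let $h>0$. At any iteration, restrict the protocol to the current block and remove the queries that no longer split their node. Neither the yes-depth nor the leaf costs increase. If a single leaf remains, the current block costs at most $\beta$. If not, the root query is proper and its yes-part has a protocol of yes-depth at most $h-1$. By induction, that call has value at most $\beta$. The procedure always takes its cheapest option, so the claim follows.

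Run $\textsc{Split}([n],[d],h_k)$, and let $A_0$ be the least squares fit on each output block. Summing the squared costs gives $\norm{A-A_0}_W\le\kappa_0e$. The procedure does not depend on $L$, so we may take the infimum over $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:completion}]
Here $\OPT=0$, so $A_0$ is a completion of rank at most $mkN_k$. If $N_k\le\min(n,d)$, the running time is polynomial. Otherwise, any completion meets the rank bound.
\end{proof}

\subsection{Rank one corrections}

An \emph{atom} is a matrix $uv^\top/(\lambda\omega)$, where $\omega$ is one of the levels, $\norm u_2,\norm v_2\le1$, and $\omega(\supp u,\supp v)\le\omega$. Every atom $Y$ has $\norm Y_W\le1$, and $-Y$ is also an atom. We first show that the difference between $A_0$ and a rank $k$ matrix is a combination of atoms with small coefficients.

\begin{lemma}\label{lem:atoms}
Let $k'=(m+1)k$ and $\Gamma=3\lambda(mk')^{10}N_kN_{k'}$. Suppose that $D$ has rank at most $k'$ on each block of a partition into at most $N_k$ blocks. Then, on the support of $W$, the matrix $D$ equals a combination $\sum_ac_aY_a$ of atoms with $\sum_a|c_a|\le\Gamma\norm D_W$.
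\end{lemma}
\begin{proof}
Let $D'$ agree with $D$ on one block and be zero elsewhere. It has rank at most $k'$, and $\norm{D'[R_t,C_t]}_2\le\norm D_W/\omega_t$ for all $t$. Apply Theorem \ref{thm:partition} to $D'$ with $X=\{0\}$ and $\tau=\norm D_W$. The weights vanish on leaves with no live term. On any other leaf, the SVD writes $D'[R,C]$ as a combination of at most $k'$ atoms of level $\omega(R,C)$. Each coefficient is at most $\lambda\,\omega(R,C)\norm{D'[R,C]}_2\le3\lambda(mk')^9\norm D_W$. Now sum over the leaves and the blocks.
\end{proof}

Maximizing the correlation with an atom is a biclique problem, since the support of the atom must avoid all rectangles of higher level. The following approximation will be enough.

\begin{lemma}\label{lem:find}
Let $\norm E_W=1$ and $0<\delta\le1$. Put $g=\lceil\log_3(4/\delta^6)\rceil$ and $\delta'=\delta/(2(m+1)^{2g})$. If some atom $Y^*$ has $\ip E{Y^*}_W\ge\delta$, then we can find an atom $Y$ with $\ip EY_W\ge\delta'$ in deterministic time $\poly(nd/\delta')$.
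\end{lemma}
\begin{proof}
We try every level, so assume that the level $\omega$ of $Y^*$ is known. Call a term \emph{heavy} if its level exceeds $\omega$, and call a block \emph{free} if no heavy term is live in it. Let $H_{ij}=0$ on the heavy rectangles, and $H_{ij}=W_{ij}^2E_{ij}/(\lambda\omega)$ elsewhere. Then $|H_{ij}|\le W_{ij}|E_{ij}|$, so $\norm H_F\le1$. If $uv^\top$ is supported on a free block, then
\[
 \ip E{uv^\top/(\lambda\omega)}_W=u^\top Hv.
\]
Hence some free block $S\times T$ has $\norm{H[S,T]}_2\ge\delta$. It suffices to find a free block on which $H$ has operator norm at least $\delta'$.

\emph{Splitting a piece.} A \emph{piece} is a nonzero matrix $\alpha\beta^\top$ with $\alpha,\beta\ge0$. The \emph{mass} of a non-negative vector or matrix is the sum of its entries. To describe how a piece is split, we may assume by scaling that $\alpha$ and $\beta$ have mass $1$.

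Go through the heavy terms $t$ in order. Let $\pi_t$ be the smaller of the remaining mass of $\alpha$ on $R_t$ and the remaining mass of $\beta$ on $C_t$. Remove from $\alpha$ and $\beta$ non-negative vectors $\alpha_t$ and $\beta_t$ of mass $\pi_t$, supported on $R_t$ and $C_t$ respectively. The final remainders $\alpha_0,\beta_0\ge0$ have a common mass $\pi_0$. The support of $\alpha_0\beta_0^\top$ is free, because one side of every heavy rectangle was exhausted. We \emph{keep} $\alpha_0\beta_0^\top$, and call the other nonzero products $\alpha_s\beta_t^\top$ the \emph{children} of the piece.

Since $S\times T$ is free, every heavy $t$ has $S\cap R_t=\emptyset$ or $T\cap C_t=\emptyset$. Let $a$ be the sum of $\pi_t$ over heavy $t$ with $S\cap R_t\ne\emptyset$, and let $b$ be the corresponding sum for $T\cap C_t\ne\emptyset$. Then $a+b\le1-\pi_0$. The children whose supports meet $S\times T$ have total mass at most
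\begin{equation}\label{eq:third}
 (\pi_0+a)(\pi_0+b)-\pi_0^2\le\Big(\frac{1+\pi_0}2\Big)^2-\pi_0^2\le\frac13.
\end{equation}

\emph{The algorithm.} Let $\mu_i$ and $\nu_j$ be the squared norms of row $i$ and column $j$ of $H$. Start from the piece $\mu\nu^\top$, which has mass at most $1$, and split recursively for $g$ generations. This keeps pieces $F_1,\dots,F_q$ with $q\le(m+1)^{2g}$. Return the support of a kept piece on which $H$ has the largest operator norm.

\emph{Analysis.} The matrix $Q=\mu\nu^\top-\sum_\ell F_\ell$ is the sum of the pieces in the last generation. So $0\le Q_{ij}\le\mu_i\nu_j$, and by \eqref{eq:third} the mass of $Q$ on $S\times T$ is at most $3^{-g}$.

Let $u,v$ be the top singular vectors of $H[S,T]$, padded with zeros. The singular vector equations and the Cauchy--Schwarz inequality give $u_i^2\le\mu_i/\delta^2$ and $v_j^2\le\nu_j/\delta^2$. Define the rank one matrix $Z_{ij}=(u_i/\mu_i)(v_j/\nu_j)$, with $0/0=0$. Then
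\[
 uv^\top=Z\circ Q+\sum_{\ell=1}^qZ\circ F_\ell,\qquad
 \norm{Z\circ Q}_F^2\le\delta^{-4}\sum_{(i,j)\in S\times T}Q_{ij}\le\frac{\delta^2}4.
\]
Since $u^\top Hv\ge\delta$ and $\norm H_F\le1$, some $\ell$ has $\ip H{Z\circ F_\ell}\ge\delta/(2q)\ge\delta'$. The matrix $Z\circ F_\ell$ has rank one. Its Frobenius norm is at most $1$, because its entries are bounded in magnitude by those of $uv^\top$. So $H$ has operator norm at least $\delta'$ on the support of $F_\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Compute $A_0$ by Lemma \ref{lem:coarse}. Set $\delta=\eps/(2\Gamma(\kappa_0+2))$, let $\delta'$ be as in Lemma \ref{lem:find}, and put $T=\lceil2\ln(\kappa_0)/\delta'^2\rceil$. For $i=0,\dots,T-1$, let $E_i=A-A_i$. If $\norm{E_i}_W=0$, return $A_i$. Otherwise, run the algorithm of Lemma \ref{lem:find} on $E_i/\norm{E_i}_W$ to get an atom $Y_{i+1}$, taking $Y_{i+1}=0$ if it finds none. Let $A_{i+1}$ minimize the weighted error over $A_0+\operatorname{span}(Y_1,\dots,Y_{i+1})$. Return $A_T$.

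If $\OPT=0$, then $A_0$ already has zero error. Assume that $\OPT>0$, and fix $L$ of rank at most $k$ with $\norm{A-L}_W\le(1+\eps/2)\OPT$. The matrix $D=L-A_0$ satisfies the hypothesis of Lemma \ref{lem:atoms}, and $\norm D_W\le(\kappa_0+2)\OPT$.

Suppose that $\norm{E_i}_W>(1+\eps)\OPT$. The normal equations give $\ip{E_i}{A_i-A_0}_W=0$, so
\[
 \ip{E_i}D_W=\ip{E_i}{L-A_i}_W\ge\norm{E_i}_W\big(\norm{E_i}_W-\norm{A-L}_W\big)\ge\frac\eps2\,\OPT\,\norm{E_i}_W.
\]
By Lemma \ref{lem:atoms}, some atom has inner product at least $\delta\norm{E_i}_W$ with $E_i$. By Lemma \ref{lem:find}, $\ip{E_i}{Y_{i+1}}_W\ge\delta'\norm{E_i}_W$. Since $\norm{Y_{i+1}}_W\le1$, it follows that
\[
 \norm{E_{i+1}}_W^2\le(1-\delta'^2)\norm{E_i}_W^2.
\]
The error never increases. If the final error exceeded $(1+\eps)\OPT$, this contraction would hold in all $T$ steps. We would then have $\norm{E_T}_W\le\norm{E_0}_W/\kappa_0\le\OPT$, a contradiction.

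The output has rank at most $K=mkN_k+T$. We have
\[
 \log(1/\delta)=O\big(\log m\log(mk)+\log(\lambda/\eps)\big),\qquad\log(1/\delta')=O\big(\log m\log(1/\delta)\big),
\]
which gives the stated bound on $K$. The running time is $\poly(nd,K)$. We run the algorithm only if $K<\min(n,d)$, and otherwise return $A$ itself. \qed

\section{A lower bound for matching the optimum}

We reduce from the independent set problem. The following standard fact combines the sparsification lemma \cite{IPZ01}, PCPs of quasi-linear size \cite{Din07}, and the linear size reductions of \cite{PY91}.

\begin{fact}\label{fact:eth}
There are rational constants $\rho\ge1$ and $0<\alpha_0<\alpha_1\le1$ with the following property. Under ETH, for every $c<1$, no algorithm running in time $2^{O(N^c)}$ distinguishes $N$-vertex graphs of maximum degree at most $\rho$ with independence number at least $\alpha_1N$ from those with independence number at most $\alpha_0N$.
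\end{fact}

We must rule out solutions whose rank is far larger than the graph. To do so, we use a quantity that behaves well under tensor powers, the Schatten-$1/2$ quasi-norm
\[
 \Phi(Z)=\Big(\sum_i\sqrt{\sigma_i(Z)}\Big)^2.
\]
We need these standard properties (see \cite{Bha97}). The function $\sqrt\Phi$ is subadditive, is additive on direct sums, and does not increase on passing to a submatrix. H\"older's inequality gives $\Phi(PQR)\le\norm P_F\norm Q_*\norm R_F$, where $\norm\cdot_*$ is the nuclear norm. Finally, $\Phi(Z)\le K^{3/2}\norm Z_F$ if $\rank(Z)\le K$.

Put
\[
 \alpha=\frac{\alpha_0+\alpha_1}2,\qquad\theta=\frac\alpha{\alpha-\alpha_0},\qquad\gamma=\frac1{2\rho\theta},\qquad B=I_N+\frac\gamma N\mathbf 1\mathbf 1^\top.
\]

\begin{lemma}\label{lem:onestep}
Let $G$ be a graph on $[N]$ with maximum degree at most $\rho$ and independence number at most $\alpha_0N$. Let $0\le\zeta\le1$, and let $Z=(Z_{xy})_{x,y\in[N]}$ be a block matrix with $\Phi(Z)\le1$. Suppose that $\Phi(Z_{xy})\le\zeta^2$ whenever $x$ and $y$ are adjacent. Then
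\[
 \sum_{x,y}B_{xy}\Phi(Z_{xy})\le(1+\gamma\alpha)\Phi(Z)+2N\zeta.
\]
\end{lemma}
\begin{proof}
Let $Z=U\Sigma V^\top$ be an SVD, and let $U_x,V_x$ be the row blocks of $U,V$. Define
\[
 a_x=\sqrt{\Phi(Z)}\,\norm{U_x\Sigma^{1/4}}_F^2,\qquad b_x=\sqrt{\Phi(Z)}\,\norm{V_x\Sigma^{1/4}}_F^2,\qquad t_x=\sqrt{(a_x+b_x)/2}.
\]
Then $\sum_xt_x^2=\Phi(Z)$. For $S,T\subseteq[N]$, we have $Z_{ST}=(U_S\Sigma^{1/4})\Sigma^{1/2}(V_T\Sigma^{1/4})^\top$. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \Phi(Z_{ST})\le\Big(\sum_{x\in S}a_x\Big)^{1/2}\Big(\sum_{y\in T}b_y\Big)^{1/2}.
\end{equation}
Let $f_x=\Phi(Z_{xx})$ and $e_x=t_x^2-f_x$. By \eqref{eq:holder}, $e_x\ge0$. Put $e=\sum_xe_x$.

Consider an edge $\{x,y\}$. Apply \eqref{eq:holder} with $S=T=\{x,y\}$, and remove the two off-diagonal blocks using subadditivity. This yields
\[
 \sqrt{f_x}+\sqrt{f_y}\le\sqrt{t_x^2+t_y^2}+2\zeta.
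\]
Squaring gives $2\sqrt{f_xf_y}\le e_x+e_y+8\zeta$. If $f_x\le f_y$, it follows that $t_x^2=f_x+e_x\le2(e_x+e_y)+4\zeta$.

Choose from every edge an endpoint with the smaller value of $f$. The chosen vertices form a vertex cover $C$ with $\sum_{x\in C}t_x^2\le2\rho e+4N\zeta$. The complement of $C$ is independent, so it has at most $\alpha_0N$ vertices. By \eqref{eq:holder} and the Cauchy--Schwarz inequality,
\begin{align*}
 \frac1N\sum_{x,y}\Phi(Z_{xy})
 &\le\frac1N\Big(\sum_x\sqrt{a_x}\Big)\Big(\sum_y\sqrt{b_y}\Big)\le\frac1N\Big(\sum_xt_x\Big)^2\\
 &\le\Big(\sqrt{\alpha_0\Phi(Z)}+\sqrt{2\rho e+4N\zeta}\Big)^2\le\alpha\Phi(Z)+\theta(2\rho e+4N\zeta).
\end{align*}
Multiply by $\gamma$ and add $\sum_xf_x=\Phi(Z)-e$. The terms in $e$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $G$ be an instance of Fact \ref{fact:eth} with $N$ sufficiently large. Put $\ell=\lceil N^{1-\eta/2}\rceil$ and $n=N^\ell$, and index the rows and columns by $[N]^\ell$. For a vertex $v$, let $R_v$ be the set of tuples containing $v$, and let $C_v$ be the set of tuples containing a neighbor of $v$. Define
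\[
 W=\mathbf 1\mathbf 1^\top+n^6\sum_{v\in[N]}\mathbf 1_{R_v}\mathbf 1_{C_v}^\top,
\]
which has the required form with $r=N+1$. Call an entry a \emph{conflict} if it lies in some $R_v\times C_v$. Let $A$ be zero on conflicts and equal to $B^{\otimes\ell}$ elsewhere. Then $\norm A_F^2\le(N+3)^\ell\le2n$, and every $Z$ satisfies
\begin{equation}\label{eq:gain}
 \norm{A-Z}_W^2=\norm A_F^2-2\ip AZ+\norm Z_W^2.
\end{equation}
Let $g=(1+\gamma\alpha_1)^\ell$. Run the supposed algorithm to obtain $Z$ of rank at most $K=2^{r^{1-\eta}}$, and accept if $\norm{A-Z}_W^2\le\norm A_F^2-g^2/2$. This takes time $\poly(n)=2^{O(N^{1-\eta/2}\log N)}$. It remains to show that the test is correct, which contradicts Fact \ref{fact:eth}.

\emph{Completeness.} Let $S$ be an independent set of size at least $\alpha_1N$, and let $u$ be the normalized indicator vector of $S^\ell$. The support of $uu^\top$ has no conflicts, and $u^\top Au=(1+\gamma|S|/N)^\ell\ge g$. Substituting $g\,uu^\top$ in \eqref{eq:gain} gives $\OPT^2\le\norm A_F^2-g^2$. Also $(1+1/n)^2\OPT^2\le\OPT^2+6$. Since $g^2\ge12$ for large $N$, the test accepts.

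\emph{Soundness.} Suppose that the independence number is at most $\alpha_0N$ and that the test accepts. By \eqref{eq:gain}, $Z\ne0$ and
\[
 2\ip AZ\ge\norm Z_W^2+g^2/2\ge\sqrt2\,g\norm Z_W.
\]
The inequality between the outer terms is homogeneous. We may therefore rescale $Z$ so that $\norm Z_W=K^{-3/2}$ and $\ip AZ\ge gK^{-3/2}/\sqrt2$. Now $\Phi(Z)\le1$, and every submatrix consisting of conflicts has $\Phi\le n^{-6}$.

For prefixes $x,y\in[N]^j$, let $Z_{xy}$ be the submatrix of rows starting with $x$ and columns starting with $y$. Put
\[
 \Psi_j=\sum_{x,y\in[N]^j}(B^{\otimes j})_{xy}\,\Phi(Z_{xy}).
\]
Split $Z_{xy}$ according to the next coordinate. The blocks indexed by adjacent vertices consist of conflicts, so Lemma \ref{lem:onestep} applies with $\zeta=n^{-3}$. The entries of $B$ sum to at most $2N$, and hence
\[
 \Psi_{j+1}\le(1+\gamma\alpha)\Psi_j+(2N)^{j+1}n^{-3}.
\]
We have $\Psi_0\le1$ and $\ip AZ\le\Psi_\ell$. Therefore
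\[
 \frac{(1+\gamma\alpha_1)^\ell}{\sqrt2\,K^{3/2}}\le\Psi_\ell\le(1+\gamma\alpha)^\ell+\ell(2N)^\ell n^{-3}\le2(1+\gamma\alpha)^\ell.
\]
Since $\alpha_1>\alpha$, this gives $K\ge2^{\Omega(\ell)}$. That is false for large $N$, because $\log K=(N+1)^{1-\eta}=o(\ell)$.
\end{proof}

\section{Weights of low real rank}

We now prove Theorem \ref{thm:real}. It suffices to obtain ratio $1+O(\eps)$ for $\eps\le1/10$. As before, we return $A$ if the claimed rank is at least $\min(n,d)$.

Scale $W$ so that its nonzero entries lie in $[1,\Delta]$, and round them up to powers of $1+\eps$ to obtain $\tilde W$. For a subspace $X\subseteq\R^n$, let
\[
 c_j(X)=\min_{x\in X}\sum_i\tilde W_{ij}^2(A_{ij}-x_i)^2
\]
be the cost of column $j$. For the analysis, fix $L=UV$ with $V\in\R^{k\times d}$, and put $\tau=\norm{A-L}_{\tilde W}$. We use the following result.

\begin{fact}[{\cite[Theorem 2]{CLM15}}]\label{fact:reweight}
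Let $\mathcal V\subseteq\R^d$ be a subspace and let $b_1,\dots,b_d>0$. There is $\gamma\in[0,1]^d$ such that $z_j^2\le b_j\norm z_2^2$ for all $j$ and all $z\in\gamma\circ\mathcal V$, and $\sum_{j:\gamma_j\ne1}b_j\le\dim\mathcal V$.
\end{fact}

\begin{lemma}\label{lem:sample}
Given a distribution $\nu$ on $[d]$, we can sample a subspace $X$ of dimension $(rk\log(2\Delta)/\eps)^{O(r)}$ with the following property. With probability at least $1/2$, there is a set $C\subseteq\supp\nu$ with $\nu(C)\ge1-\eps$ and $\sum_{j\in C}c_j(X)\le(1+\eps)\tau^2$.
\end{lemma}
\begin{proof}
Discard the columns outside $\supp\nu$. Draw a multiset $J$ of $s=\lceil128(rk/\eps)^2\rceil$ independent columns from $\nu$. Group the rows by the value of $(\tilde W_{ij})_{j\in J}$. Let $X$ be spanned by the vectors $\mathbf 1_G\circ A_{*,j}$, over all groups $G$ and all $j\in J$.

Write $W_{ij}=\ip{x_i}{y_j}$ with $x_i,y_j\in\R^r$. The group of row $i$ is determined by the membership of $x_i$ in $q=O(s\log(2\Delta)/\eps)$ halfspaces. There are thus at most $(q+1)^r$ groups, which gives the bound on $\dim X$.

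Let $\mathcal V$ be the span of all entrywise products of a row of $W$ and a row of $V$. Its dimension is at most $rk$. Apply Fact \ref{fact:reweight} with $b_j=rk\nu_j/\eps$, and let $C=\{j:\gamma_j=1\}$. Then $\nu(C)\ge1-\eps$.

Let $S$ be the diagonal matrix in which $S_{jj}^2$ is the multiplicity of $j$ in $J$ divided by $s\nu_j$. For fixed matrices $Q,F$ whose rows satisfy $\norm{Q_j}_2^2\le2b_j$, the variance bound for a sample mean gives
\begin{equation}\label{eq:amm}
 \mathbb E\norm{Q^\top(S^2-I)F}_F^2\le\frac1s\sum_j\frac{\norm{Q_j}_2^2\norm{F_j}_2^2}{\nu_j}\le\frac{2rk}{s\eps}\norm F_F^2.
\end{equation}
Take $Q=F$ to be an orthonormal basis of $\gamma\circ\mathcal V$. By Markov's inequality, with probability at least $3/4$ we have $\norm{Sz}_2^2\ge\norm z_2^2/2$ for all $z\in\gamma\circ\mathcal V$. Call this event $\mathcal E$.

For row $i$, let $\mathcal V_i=\{\gamma\circ\tilde W_{i,*}\circ(u^\top V):u\in\R^k\}$, and let $Q^{(i)}$ be an orthonormal basis of it. Every vector in $\mathcal V_i$ arises from a vector in $\gamma\circ\mathcal V$ by multiplying each entry by a number in $[1,\sqrt2]$. So the rows of $Q^{(i)}$ satisfy the hypothesis of \eqref{eq:amm}. For the same reason, $\mathcal E$ implies $\norm{Sz}_2^2\ge\norm z_2^2/4$ on $\mathcal V_i$.

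Let $e_i$ be the component of $\gamma\circ\tilde W_{i,*}\circ A_{i,*}$ orthogonal to $\mathcal V_i$, so that $\sum_i\norm{e_i}_2^2\le\tau^2$. Let $\hat u_i$ be the least norm minimizer of the sampled error $\sum_jS_{jj}^2\gamma_j^2\tilde W_{ij}^2(A_{ij}-u^\top V_{*,j})^2$. On $\mathcal E$, writing $Q=Q^{(i)}$, the normal equations give
\begin{align*}
 \sum_j\gamma_j^2\tilde W_{ij}^2(A_{ij}-\hat u_i^\top V_{*,j})^2
 &=\norm{e_i}_2^2+\norm{(Q^\top S^2Q)^{-1}Q^\top S^2e_i}_2^2\\
 &\le\norm{e_i}_2^2+16\norm{Q^\top(S^2-I)e_i}_2^2.
\end{align*}
By \eqref{eq:amm} and Markov's inequality, the last terms sum over $i$ to at most $\eps\tau^2$ with probability at least $3/4$.

Finally, $\hat u_i$ is a linear function of $(A_{ij})_{j\in J}$, and this function depends only on the group of $i$. So the matrix with rows $\hat u_i^\top V$ has all its columns in $X$. Restricting to the columns in $C$ proves the lemma.
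\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We enlarge a subspace $X$, initially zero, over $O(\log(2d))$ rounds. Each round chooses a distribution $\nu$ and adds to $X$ a total of $O(\log(2d))$ independent subspaces from Lemma \ref{lem:sample}. With probability at least $2/3$, the conclusion of the lemma holds in every round.

In the first stage, $\nu$ is uniform on the columns not yet retired. After each round, we retire the cheaper half of these columns, rounded up. They cost at most $2\tau^2$ in total, since $C$ contains at least that many columns. After at most $\log(2d)$ rounds, all columns are retired and $\sum_jc_j(X)\le2\tau^2\log(2d)$.

In the second stage, $\nu_j$ is proportional to $c_j(X)$, and we stop if all costs vanish. A round that starts with total cost $c$ ends with total cost at most $(1+\eps)\tau^2+\eps c$. After $O(\log(2d))$ rounds, the total cost is at most $(1+O(\eps))\tau^2$.

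We return the columnwise weighted regression of $A$ onto $X$. With probability at least $2/3$, its error is at most $(1+O(\eps))\norm{A-L}_W$. The algorithm does not depend on $L$. Letting $\norm{A-L}_W$ decrease to $\OPT$ and using continuity of probability completes the proof.
\end{proof}

\section{Conclusion}

For weights given by a small cover or a small non-negative factorization, relative error WLRA can be solved in polynomial time with an output of quasi-polynomial rank. Under ETH, matching the optimum exactly takes exponential rank, so reweighted solutions are exponentially more compact at that accuracy.

Three questions remain open. We do not know whether the rank in Theorem \ref{thm:main} can be made polynomial in $m$, $k$ and $1/\eps$; the remark in Section \ref{sec:partition} shows that a better partition theorem of the same form cannot achieve this. We also do not know whether the cover can be dropped from the input. Finally, for weights of low real rank, our dependence on $r$ is still exponential.

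\end{document}
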